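\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\def\mm{{\mathfrak m}}
\def\To{\longrightarrow}

\begin{document}
\title{Local cohomology and regularity of Rees algebras from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $A$ be a standard graded algebra over a field $k$, with maximal graded ideal $\mm$ and embedding dimension $n$. Giving degree one to the elements of $A_1$ and $A_1t$ makes the Rees algebra $R=A[\mm t]$ standard graded as well. Write $M$ for its maximal graded ideal. Herzog, Popescu and Trung [HPT, Theorem 4.2] proved that
$$
H_M^i(R)_a\cong
\begin{cases}
H_\mm^i(A)_a^{\oplus(a+1)} & \text{if } a\ge 0,\\
0 & \text{if } a=-1,\\
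H_\mm^{i-1}(A)_a^{\oplus(-a-1)} & \text{if } a\le -2.
\end{cases}
$$
This formula underlies their comparison of the regularities of $A$ and $R$. Put $a_i(A)=\sup\{a\mid H^i_\mm(A)_a\ne0\}$ and
$$\reg(A)=\max_i\,(a_i(A)+i),\qquad a^*(A)=\max_i\, a_i(A),$$
and use the same notation for other standard graded algebras. Then [HPT, Theorems 5.3 and 5.7] state that
$$\reg(A)\le\reg(R)\le\reg(A)+1,\qquad a^*(A)-n\le a^*(R)\le a^*(A),$$
and determine when the upper bounds are attained. The purpose of this note is to give a short, direct proof of these results.

The proof in [HPT] plays two long exact sequences against each other, one relating $R$ to $A$ and the other relating $R$ to the associated graded ring. It first obtains a vanishing statement by descending induction, and then computes the remaining bigraded components by passing from each one to its neighbour. A second route is to view $R$ as the Segre product of $A$ and $k[u,v]$ and to apply a K\"unneth formula. The formula of Goto and Watanabe [GW, Theorem 4.1.5] requires depth at least two. A version without this hypothesis is proved by Li and Zhang [LZ], with $H^0$ and $H^1$ described by a separate four-term sequence. On this route the work lies in the K\"unneth formula, whose proof uses the structure of graded injective modules and Segre products of injective resolutions.

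We use instead the single exact sequence
$$0\To R\To A[t]\oplus A[\mm t,t^{-1}]\To A[t,t^{-1}]\To 0.$$
The point is that both middle summands are polynomial rings in one variable over a copy of $A$, and that $M$ and the maximal graded ideal of that copy generate the same ideal there. Their local cohomology is therefore known at once, and that of $R$ is a kernel and a cokernel which can be read off (Theorem \ref{cohomology}). No induction, resolution or K\"unneth formula enters, and all $i$ and all depths are treated alike. The statements on $\reg(R)$ and $a^*(R)$ follow in Theorems \ref{regularity} and \ref{a-invariant}, the latter with $\dim A$ in place of $n$.

The ingredients have precedents. In each degree $a\ge 0$, our sequence is $A_a$ tensored with Serre's \v Cech computation of the cohomology of $\mathcal O(a)$ on the two standard charts of $\mathbb P^1$ [H, III.5]. The symmetry which exchanges $x$ and $xt$ is used in [HPT], as is the passage to $t$-degree zero which gives $\reg(A)\le\reg(R)$. Puthenpurakal [P] studies local cohomology over Rees algebras through the inclusion $R\subset A[t]$ and its cokernel.

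Section 3 is a supplement on which nothing else depends. It proves the bounds of [HPT] for other ideals generated in one degree, by an adaptation of the method of that paper.

\section{Local cohomology of the Rees algebra}

We need only the formal properties of graded local cohomology [BS, Chapters 13 and 14]: it is computed by the \v Cech complex, it has long exact sequences, it commutes with direct sums, and it is independent of the base ring. The last property says that if $C\to D$ is a homomorphism of bigraded noetherian rings and $\mathfrak a\subset C$ is a bigraded ideal, then $H^i_{\mathfrak a}(E)\cong H^i_{\mathfrak aD}(E)$, naturally in the bigraded $D$-module $E$.

Let $x_1,\ldots,x_n$ be a basis of $A_1$. We give $L=A[t,t^{-1}]$ the bigrading $L_{(a,b)}=A_at^b$. Since $\mm^b=\bigoplus_{a\ge b}A_a$, we have
$$R=\bigoplus_{0\le b\le a}A_at^b,\qquad M=(x_1,\ldots,x_n,x_1t,\ldots,x_nt),$$
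and the first index $a$ is the standard degree of $R$.

\begin{Theorem}\label{cohomology}
For all integers $i,a,b$,
$$
H_M^i(R)_{(a,b)}\cong
\begin{cases}
H_\mm^i(A)_a & \text{if } 0\le b\le a,\\
H_\mm^{i-1}(A)_a & \text{if } a<b<0,\\
0 & \text{otherwise}.
\end{cases}
$$
\end{Theorem}

\begin{proof}
The rule $\sigma(ft^b)=ft^{a-b}$ for $f\in A_a$ defines a ring automorphism of $L$ which exchanges $x_j$ and $x_jt$. Consider the $R$-subalgebras
$$U=A[t]=\bigoplus_{b\ge0}A_at^b,\qquad V=\sigma(U)=\bigoplus_{b\le a}A_at^b.$$
Clearly $U\cap V=R$. Also $U+V=L$, because $A_a=0$ for $a<0$. Hence there is an exact sequence of bigraded $R$-modules
\begin{equation}\label{sequence}
0\To R\To U\oplus V\xrightarrow{\ (u,v)\mapsto u-v\ } L\To 0.
\end{equation}

Since $t\in U$, we have $MU=\mm U$. So the functors $H^i_M$ and $H^i_\mm$ agree on $U$-modules, in particular on $U\subset L$. As $A$-modules, $U$ and $L$ are the direct sums of the $At^b$ over $b\ge 0$ and over $b\in\mathbb Z$. Therefore
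$$H^i_M(L)_{(a,b)}=H^i_\mm(A)_a\,t^b,$$
and $H^i_M(U)$ maps isomorphically onto the sum of the components of $H^i_M(L)$ with $b\ge0$.

Now apply $\sigma$. It permutes the generators of $M$, so it acts on the \v Cech complex of $L$, taking the subcomplex of $U$ to that of $V$ and bidegree $(a,b)$ to $(a,a-b)$. Thus $H^i_M(V)$ maps isomorphically onto the sum of the components of $H^i_M(L)$ with $b\le a$.

The kernel of $H^i_M(U)\oplus H^i_M(V)\to H^i_M(L)$ is therefore made up of the components which satisfy both inequalities, and the cokernel of those which satisfy neither. The long exact sequence of \eqref{sequence} becomes
$$0\To\bigoplus_{a<b<0}H^{i-1}_\mm(A)_a\,t^b\To H^i_M(R)\To\bigoplus_{0\le b\le a}H^i_\mm(A)_a\,t^b\To0.$$
The outer terms have no bidegree in common, and the theorem follows.
\end{proof}

This is the bigraded statement [HPT, Lemma 4.1]. Summing over $b$ gives the formula of the introduction, since the first case occurs for $a+1$ values of $b$ when $a\ge0$, and the second for $-a-1$ values when $a\le-2$.

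\section{Regularity of the Rees algebra}

Let $\Sigma(A)$ be the set of pairs $(i,a)$ with $H^i_\mm(A)_a\neq0$, and define $\Sigma(R)$ in the same way. The invariants $\reg$, $a^*$ and $\depth$ are the largest $i+a$, the largest $a$ and the smallest $i$ on this set. By Theorem \ref{cohomology},
\begin{equation}\label{support}
\begin{split}
\Sigma(R)={}&\{(i,a)\mid (i,a)\in\Sigma(A),\ a\ge0\}\\
&\cup\{(i+1,a)\mid (i,a)\in\Sigma(A),\ a\le-2\}.
\end{split}
\end{equation}

We shall also use the characterization of regularity by Betti numbers [EG, Theorem 1.2]. In terms of Koszul homology it reads as follows: if $\mathbf z$ is a basis of the linear forms of a standard graded algebra $C$, then
\begin{equation}\label{EG}
\reg(C)=\max\{a-i\mid H_i(\mathbf z;C)_a\ne0\}.
\end{equation}

\begin{Theorem}\label{regularity}
{\rm (i)} $\reg(A)\le\reg(R)\le\reg(A)+1$.

\noindent{\rm (ii)} $\reg(R)=\reg(A)+1$ if and only if $a_i(A)+i=\reg(A)$ and $a_i(A)\le-2$ for some $i$.
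\end{Theorem}

\begin{proof}
In \eqref{support} the sum $i+a$ is unchanged for $a\ge0$ and is raised by one for $a\le-2$. So $\reg(R)\le\reg(A)+1$, with equality exactly when some $(i,a)\in\Sigma(A)$ has $i+a=\reg(A)$ and $a\le-2$. Such a pair necessarily has $a=a_i(A)$, which proves (ii).

The Koszul complex of $R$ on $\mathbf x,\mathbf xt$ is bigraded, and its part of $t$-degree zero is the Koszul complex of $A$ on $\mathbf x=x_1,\ldots,x_n$. Hence
\begin{equation}\label{koszul}
H_i(\mathbf x;A)_a=H_i(\mathbf x,\mathbf xt;R)_{(a,0)},
\end{equation}
and \eqref{EG} gives $\reg(A)\le\reg(R)$.
\end{proof}

\begin{Theorem}\label{a-invariant}
Let $d=\dim A$, so that $d\le n$.

\noindent{\rm (i)} $a^*(A)-d\le a^*(R)\le a^*(A)$.

\noindent{\rm (ii)} $a^*(R)=a^*(A)$ if and only if $a^*(A)\ne-1$.
\end{Theorem}

\begin{proof}
By \eqref{support}, the degrees $a$ which occur in $\Sigma(R)$ are those other than $-1$ which occur in $\Sigma(A)$. This proves everything except the lower bound when $a^*(A)=-1$.

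In that case $d\ge1$, since otherwise $H^0_\mm(A)_0=k$. The Hilbert polynomial $P$ of $A$ is nonzero of degree $d-1$, so $P(a)\ne0$ for one of the $d$ integers $a=-2,\ldots,-d-1$. For this $a$, Serre's formula [BH, Theorem 4.4.3] gives
$$\sum_i(-1)^i\dim_kH^i_\mm(A)_a=\dim_kA_a-P(a)=-P(a)\ne0.$$
So $a$ occurs in $\Sigma(A)$, and $a^*(R)\ge a\ge a^*(A)-d$.
\end{proof}

The depth formula [HPT, Proposition 4.3] is obtained in the same way.

\begin{Corollary}
$\depth R\ge r$ if and only if $a_{r-1}(A)<0$ and $H^j_\mm(A)_a=0$ for all $j<r-1$ and $a\ne-1$.
\end{Corollary}

\begin{proof}
By \eqref{support}, both conditions say that $\Sigma(R)$ contains no pair $(i,a)$ with $i<r$.
\end{proof}

\noindent{\bf Example.} For a polynomial ring $A$ in $n\ge 1$ variables, $\Sigma(A)$ consists of the pairs $(n,a)$ with $a\le-n$. If $n=1$, the extreme pair $(1,-1)$ is lost in \eqref{support}, so $\reg(R)=0$ and $a^*(R)=-2$. Both lower bounds are attained. If $n\ge2$, then $\reg(R)=1$ and $a^*(R)=-n$, and both upper bounds are attained.

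\section{Other ideals generated in one degree}

In this section $I\subset A$ is minimally generated by forms $f_1,\ldots,f_s$ of degree $c\ge1$. We now write $R=A[It]$, with $x_j$ in bidegree $(1,0)$ and $f_jt$ in bidegree $(1,1)$. Again $M$ is the maximal graded ideal, and $G=R/IR$ is the associated graded ring. The following bounds are [HPT, Theorems 3.4 and 3.5].

\begin{Proposition}
We have
\begin{align*}
\reg(A)&\le\reg(R)\le\max\{\reg(A)+1,\reg(G)\},\\
a^*(A)-s&\le a^*(R)\le\max\{a^*(A),a^*(G)\}.
\end{align*}
\end{Proposition}

\begin{proof}
Equation \eqref{koszul} holds with $\mathbf ft$ in place of $\mathbf xt$, for the same reason. This gives the first lower bound by \eqref{EG}. It gives the second by [T, Theorem 3.1], according to which, in the notation of \eqref{EG}, the largest degree occurring in $H_\bullet(\mathbf z;C)$ is $a^*(C)+\dim_kC_1$.

For the upper bounds, let $R_+=\bigoplus_{b>0}I^bt^b$. We use the long exact sequences of $R/R_+=A$ and $R/IR=G$, together with the isomorphisms
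$$H^i_M(R_+)_{(a,b)}\cong H^i_M(IR)_{(a+c-1,\,b-1)}$$
given by division by $t$. Suppose that $H^i_M(R)\ne0$, and put $a=a_i(R)$.

Let $c=1$. The space $H^i_M(R)_a$ is finite dimensional, so there is a largest $b$ with $H^i_M(R)_{(a,b)}\ne0$. If $H^i_M(G)_a=0$, then $H^i_M(R_+)_{(a,b+1)}\cong H^i_M(IR)_{(a,b)}$ is nonzero. It maps to $H^i_M(R)_{(a,b+1)}=0$, so $H^{i-1}_\mm(A)_a\ne0$. Thus
\begin{equation}\label{linear}
a_i(R)\le\max\{a_{i-1}(A),a_i(G)\}.
\end{equation}

Let $c\ge2$. If $H^i_\mm(A)_a=0$, then $H^i_M(IR)_{a+c-1}\cong H^i_M(R_+)_a$ is nonzero. It maps to $H^i_M(R)_{a+c-1}=0$, so $H^{i-1}_M(G)_{a+c-1}\ne0$. Thus
$$a_i(R)\le\max\{a_i(A),a_{i-1}(G)-1\}.$$
In either case both upper bounds follow by taking maxima over $i$.
\end{proof}

\noindent{\it Remark.} The two cases have to be separated. The estimate \eqref{linear} is stated for all $c$ in [HPT, Proposition 3.2], but it fails for $I=(x^2,y^2)\subset k[x,y]$. There $R$ is a cubic hypersurface in four variables, so $a_3(R)=-1$, whereas $a_2(A)=-2$ and $H^3_M(G)=0$.

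\section*{References}

\noindent [BS] M.~P. Brodmann and R.~Y. Sharp, Local cohomology, second edition, Cambridge Univ. Press, 2013.\par
\noindent [BH] W. Bruns and J. Herzog, Cohen--Macaulay rings, revised edition, Cambridge Univ. Press, 1998.\par
\noindent [EG] D. Eisenbud and S. Goto, Linear free resolutions and minimal multiplicity, J. Algebra 88 (1984), 89--133.\par
\noindent [GW] S. Goto and K. Watanabe, On graded rings, I, J. Math. Soc. Japan 30 (1978), 179--213.\par
\noindent [H] R. Hartshorne, Algebraic geometry, Springer, 1977.\par
\noindent [HPT] J. Herzog, D. Popescu and N.~V. Trung, Gr\"obner bases and regularity of Rees algebras, arXiv:math/0101122; published as Regularity of Rees algebras, J. London Math. Soc. 65 (2002), 320--338. All references here are to the arXiv version.\par
\noindent [LZ] J. Li and W. Zhang, Local cohomology and Segre products, arXiv:2404.03469.\par
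\noindent [P] T.~J. Puthenpurakal, Ratliff--Rush filtration, regularity and depth of higher associated graded modules, Part I, J. Pure Appl. Algebra 208 (2007), 159--176.\par
\noindent [T] N.~V. Trung, Gr\"obner bases, local cohomology and reduction number, Proc. Amer. Math. Soc. 129 (2001), 9--18.

\end{document}
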